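# Exact Q Tori in N=2 SQED

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Q torus was proposed as a soliton of two-flavor N=2 SQED: a domain wall closed into a torus and supported by flavor charge. We study it with the full classical field equations, at arbitrary coupling. If only the flavor phase rotates, there is no stationary soliton of any genus. If the wall also encloses R charge, there are exact, exponentially localized toroidal solutions with arbitrary winding numbers (n, N) and Hopf invariant nN. They are local minima of the energy among axisymmetric fields. The same mechanism gives a lower bound on the energy, and a closed wall that has the least energy of all fields with its charge.

## 1 Introduction

In this paper we prove that N=2 SQED with two flavors and a Fayet–Iliopoulos term has exact toroidal solitons, and we find which charge they must carry. Bolognesi and Shifman [1] proposed to fold the domain wall of this theory [2] into a torus, wind its phase around both cycles, and rotate that phase in time. They supported the proposal by thin-edge, sigma-model and Dirac–Born–Infeld estimates, and left open an energy bound and the radiation of charge.

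We show that this configuration is not an exact stationary solution. The remedy is to excite the fields $\tilde q$, which [1] sets to zero. The two vacua have the same masses, but their light mesons carry different R charges. A suitable mixture of flavor and R charge is therefore cheaper inside a closed wall than outside. The trapped mesons hold the wall up, as in the soliton of Friedberg, Lee and Sirlin [3]. If they circulate, they open a hole, and the wall can then be twisted.

Earlier work on such objects has been approximate or numerical, or concerns other models.

- Ward [4] gave evidence that one internal rotation cannot support Hopf solitons in the O(3) model.
- Kobayashi and Nitta [5] found toroidal walls numerically after adding a Skyrme term, and listed the case without it as open.
- Gorsky, Shifman and Yung [6], and recently Sheu and Shifman [7], studied twisted tubes in nonsupersymmetric two-flavor QED, with the ring replaced by a periodic straight tube.
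- Vortons have been constructed numerically [8]. Spinning gauged Q-balls, which have no Hopf charge, have been constructed rigorously [9].

We know of no earlier existence proof in the present theory. Our method borrows concentration-compactness from Lions [10], and minimization within a winding sector from the theory of persistent currents [11].

Section 2 fixes notation and states the results. Section 3 treats flavor charge alone, and Sect. 4 introduces the R charge and the energy estimates. The untwisted bubble is constructed in Sect. 5 and the torus in Sect. 6. Section 7 lists what remains open.

## 2 The bulk theory and its stationary fields

### 2.1 Notation

We use the bosonic action of [1] in units $\Delta m=\xi=1$. One parameter remains, $e=g\sqrt\xi/(2\Delta m)$, and it is arbitrary. Put
$$q=(\phi_1,\phi_2)=(q^1,q^2),\qquad h=(\phi_3,\phi_4)=(\bar{\tilde q}_1,\bar{\tilde q}_2),\qquad \mu=(0,1,0,1),$$
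and write $f_j=|\phi_j|$, $\varrho=\sum f_j^2$, $\mathcal D=|q|^2-|h|^2-1$. After rescaling the photon and shifting and rescaling its scalar partner, now called $\sigma$,
$$\mathcal L=-\frac{F_{\alpha\beta}^2}{4e^2}+\frac{|\partial_\alpha\sigma|^2}{2e^2}+|D_\alpha\phi|^2-\sum_j|\sigma-\mu_j|^2f_j^2-U,\qquad D=\partial-iA,$$
$$U=\frac{e^2}{2}\big(\mathcal D^2+4|h^\dagger q|^2\big)=\frac{e^2}{2}\big(\varrho^2-4|\phi_1\phi_4-\phi_2\phi_3|^2-2|q|^2+2|h|^2+1\big).\tag{1}$$
Vacuum I is $\phi=\phi_I=(1,0,0,0)$, $\sigma=0$. Vacuum II is $\phi=(0,1,0,0)$, $\sigma=1$. The distance from vacuum I is measured by
$$d^2=(f_1-1)^2+f_2^2+f_3^2+f_4^2 .$$

With $n_j=-2\,\mathrm{Im}(\bar\phi_jD_t\phi_j)$, the flavor and R charges are
$$Q=\int(n_2+n_4),\qquad R=-\int(n_3+n_4).$$
A field is *stationary* if $\sigma$, $\mathbf A$ and $A_0=-b$ are independent of time and
$$\phi_j=e^{-iw_jt}\phi_j(x),\qquad w=\omega_Q\,\mu-\omega_R\,(0,0,1,1).$$
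A *soliton* is a smooth stationary solution of finite energy whose energy density is $O(|x|^{-2-\delta})$ for some $\delta>0$. It tends to one vacuum, which we take to be I. The ansatz of [1] has $\omega_R=0$.

### 2.2 Results

**Theorem 1.** *Every soliton with $\omega_R=0$ is the vacuum.*

Now fix $\varepsilon>0$, small enough in terms of $e$, and consider the mixed charge
$$\mathcal Q=(1-\varepsilon)Q+\varepsilon R=\int\sum_j\gamma_jn_j,\qquad \gamma=(0,\,1-\varepsilon,\,-\varepsilon,\,1-2\varepsilon).$$

**Theorem 2.** *Every field tending to vacuum I has energy $E\ge|\mathcal Q|$. For all large $\mathcal Q$, the least energy $M$ of such fields with charge $\mathcal Q$ is attained by an exponentially localized soliton, and $M-\mathcal Q\asymp\sqrt{\mathcal Q}$.*

In cylindrical coordinates $(r,\theta,z)$, call a field *axial* if $\mathbf A$ and $\sigma$ are rotation invariant and
$$\phi_j=e^{i\ell_j\theta}\hat\phi_j(r,z),\qquad \ell=(0,\,N,\,N-K,\,2N-K).\tag{2}$$
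The integer $K$ is the winding of the meson field $q^2\tilde q_1$. Since $\ell_1+\ell_4=\ell_2+\ell_3$, (2) expresses invariance under a symmetry of (1).

**Theorem 3.** *There is a number $K_0=K_0(e,\varepsilon)$ with the following property. For all integers $n$, $N$ and $K\ge\max(K_0,|N|)$, and all sufficiently large $\mathcal Q$, there is an exponentially localized axial soliton of charge $\mathcal Q$ such that:*

*(a) $q$ vanishes nowhere, and the map $[q^1:q^2]:S^3\to\mathbb{CP}^1$ has Hopf invariant $nN$.*

*(b) A cylinder of radius $\gtrsim\mathcal Q^{1/4}$ about the axis is uniformly close to vacuum I. For each regular value $y\in(\frac12,2)$, the wall $|q^2|=y|q^1|$ is a nonempty finite union of tori surrounding this cylinder. The relative phase of $q^1$ and $q^2$ winds $N$ times along the parallels, and $n$ times in total along the meridians.*

*(c) Its mass obeys $M-\mathcal Q\asymp\sqrt{K\mathcal Q}$, with constants depending only on $e$ and $\varepsilon$.*

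*(d) It is a local minimum of the energy among axial fields of charge $\mathcal Q$. A continuous deformation through such fields that changes $n$ must cross an energy barrier $\gtrsim\mathcal Q^{1/16}$.*

Signs of winding numbers depend on orientation conventions.

## 3 Flavor charge alone

Let $w=\omega\mu$ and $\kappa=1-\omega^2$. The functions $\mathrm{Im}\,\sigma$ and $b-\omega\,\mathrm{Re}\,\sigma$ tend to zero and are annihilated by $-\Delta+2e^2\varrho$, so they vanish. For each flavor $i=1,2$ the field equations become
$$\begin{aligned}D^2q_i&=[\kappa(\sigma-\mu_i)^2+e^2\mathcal D]\,q_i+2e^2(h^\dagger q)h_i,\\ D^2h_i&=[\kappa(\sigma-\mu_i)^2-e^2\mathcal D]\,h_i+2e^2(q^\dagger h)q_i,\end{aligned}\tag{3}$$
together with $\nabla\times B=2e^2\,\mathrm{Im}\,\phi^\dagger D\phi$.

### 3.1 Frequencies $|\omega|\le1$

Equations (3) give
$$\Delta|q|^2\ge2e^2\mathcal D|q|^2,\qquad \Delta|h|^2\ge-2e^2\mathcal D|h|^2 .$$
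Hence, at each point, the larger of $|q|^2-1$ and $|h|^2$ has nonnegative Laplacian. Both tend to zero, so the maximum principle gives $h=0$.

Next we adapt an estimate of Jaffe and Taubes [12]. Take the curl of Ampère's law and use (3). For every constant unit vector $\hat k$,
$$(-\Delta+2e^2\varrho)\big[\hat k\cdot B-e^2(1-\varrho)\big]\le2e^2\big[\hat k\cdot\mathrm{Im}(D\phi^\dagger\times D\phi)-|D\phi|^2\big]\le0 .$$
Thus $|B|\le e^2(1-\varrho)$, and so $B^2/2e^2\le U$.

The stress tensor is integrable and divergence free, so its trace integrates to zero. This is Derrick's identity [13]:
$$\int\Big(|D\phi|^2+3U-\frac{B^2}{2e^2}\Big)+\kappa\int\Big(\frac{|\nabla\sigma|^2}{2e^2}+3\sum_j(\sigma-\mu_j)^2f_j^2\Big)=0 .$$
It forces $D\phi=0$ and $U=0$, so the field is the vacuum.

### 3.2 Frequencies $|\omega|>1$

Choose a smooth gauge with $\phi_1>0$ outside a ball. Then $A$, $\sigma$, $\mathcal D$ and $h^\dagger q$ are $O(|x|^{-1-\delta/2})$. So is $\nabla\cdot A$, by the imaginary part of the equation for $\phi_1$. Therefore $\Psi=(\phi_2,\phi_4)\in H^1$ obeys
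$$|(\Delta+|\kappa|)\Psi|\le C(1+|x|)^{-1-\delta/2}\,(|\Psi|+|\nabla\Psi|).$$

We use two known results, valid for $\lambda>0$.

- If $\Psi\in L^2$ and $(1+|x|)^s(\Delta+\lambda)\Psi\in L^2$ with $s>\frac12$, then $(1+|x|)^{s-1}(|\Psi|+|\nabla\Psi|)\in L^2$ [14].
- If the last property holds for every $s$, and $|(\Delta+\lambda)\Psi|\le C|x|^{-1}(|\Psi|+|\nabla\Psi|)$ on a connected neighborhood of infinity, then $\Psi=0$ there [15]. This rests on a Carleman inequality, which can be summed over the components of $\Psi$.

Iterating the first result and applying the second gives $\Psi=0$. Then $\sigma=0$, every term containing $\kappa$ disappears, and Sect. 3.1 applies. This proves Theorem 1. ∎

The estimates of [1] already hint at this outcome. Their mass formula for a ring of radius $R_*$ gives $\partial M/\partial Q=(\Delta m^2+N^2/R_*^2)^{1/2}$, which lies above the meson threshold.

## 4 R charging

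### 4.1 Energy at fixed charge

A *configuration* is a pair $(\phi,A)$ on $\mathbb R^3$ with $D\phi,B,d\in L^2$, taken modulo gauge transformations. In Coulomb gauge $A\in L^6$ and $\|\nabla A\|_2=\|B\|_2$. Since $|\nabla f|\le|D\phi|$, we have $d\in H^1$.

We treat two classes together: all configurations, for which we set $K=1$ in the estimates, and axial ones with $K\ge\max(4,|N|)$.

For $w\in\mathbb R^4$ with $w_1=0$, define
$$J_w=\min_{b\in H^1}\int\Big(\frac{|\nabla b|^2}{2e^2}+\sum_j(w_j-b)^2f_j^2\Big).\tag{4}$$
The minimizer $b_w$ is linear in $w$, and truncation shows that $|b_w|\le\max_j|w_j|$. Put
$$T=\int|D\phi|^2,\qquad T_B=\int\frac{B^2}{2e^2},\qquad E_0=T+T_B+\int U+J_\mu,\qquad I=J_\gamma .$$
The trial function $b=0$ gives $I\le\int d^2$.

For any Cauchy data, Gauss's law $\nabla\cdot\mathbf E=e^2\sum n_j$ gives
$$\mathcal Q=\int\sum_j(\gamma_j-b_\gamma)n_j-\frac1{e^2}\int\nabla b_\gamma\cdot\mathbf E .$$
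By Cauchy–Schwarz the kinetic energy is at least $P^2/I$, where $P=\mathcal Q/2$. Hence $E\ge\mathcal Q+F_P$, with
$$F_P=E_0+\frac{P^2}{I}-2P=G+\frac{(P-I)^2}{I}=\max_\omega\big[E_0-\omega^2I+2P(\omega-1)\big],\qquad G=E_0-I.\tag{5}$$
Equality holds for the stationary data $w=\omega\gamma$, $\omega=P/I$, $b=b_w$, $\sigma=b_\mu$. With these data, critical points of $F_P$ solve the field equations. Let $m(P)$ be the infimum of $F_P$ in the class considered.

To *dephase* a configuration, replace $\phi$ by $(f_1,f_2,f_3,-f_4)$ and $A$ by zero. In the axial class, retain the factors $e^{i\ell_j\theta}$ and the component $A_\theta$. Dephasing leaves $J_w$ unchanged. By (1), it does not increase $|D\phi|^2$, $B^2$ or $U$ at any point.

Until $\varepsilon$ is fixed in Sect. 4.4, the constants in $\lesssim$ depend only on $e$. No constant ever depends on $P$.

### 4.2 A lower bound on the energy

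Write
$$X=f_1^2,\qquad Y=f_2^2+f_3^2,\qquad Z=f_4^2,\qquad W=\frac{XY+YZ+XZ}{\varrho}.$$

**Lemma 1.** *For small $\varepsilon$, $\;G\asymp T+T_B+\int U+\varepsilon\int W$.*

*Proof.* Completing the square in (4) gives $J_w=\int V_w+\Lambda_w$, where
$$V_w=\frac1\varrho\sum_{j<k}(w_j-w_k)^2f_j^2f_k^2,\qquad \Lambda_w=\min_b\int\Big(\frac{|\nabla b|^2}{2e^2}+\varrho(b-\bar w)^2\Big),\qquad \bar w=\frac1\varrho\sum_jw_jf_j^2 .$$
Use the trial function $b=\sum w_jf_j^2/\max(\varrho,\frac12)$, and note that $U\ge e^2/8$ where $\varrho<\frac12$. This gives
$$0\le\Lambda_w\lesssim|w|^2\Big(T+\int U\Big).\tag{6}$$
Since $\Lambda$ is a quadratic form in $w$, it follows that $|\Lambda_\mu-\Lambda_\gamma|\lesssim\varepsilon(T+\int U)$.

Put $s_+=f_1^2f_2^2+f_3^2f_4^2$ and $s_-=f_1^2f_3^2+f_2^2f_4^2$. Then $\varrho W=s_++s_-+XZ$, and
$$\varrho(V_\mu-V_\gamma)=\varepsilon(2-\varepsilon)s_++4\varepsilon(1-\varepsilon)XZ-\varepsilon^2s_- .$$
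Also
$$s_-=(f_1f_3-f_2f_4)^2+2f_1f_2f_3f_4\le|h^\dagger q|^2+s_+ .$$
Therefore
$$\varepsilon(1-\varepsilon)W-\varepsilon|h^\dagger q|^2/\varrho\le V_\mu-V_\gamma\le4\varepsilon W.$$
Finally $|h^\dagger q|^2/\varrho\lesssim U$, as one sees by treating $\varrho\ge\frac12$ and $\varrho<\frac12$ separately. ∎

In particular $G\ge0$, which gives $E\ge|\mathcal Q|$.

The function $p=U+W$ vanishes at vacuum I and on the branch $f_1=f_4=0$, $f_2^2=1+f_3^2$. This branch is vacuum II filled with a meson condensate. Quantitatively,
$$d^2\lesssim p\quad\text{if }Y\le\tfrac12,\qquad\qquad X+Z\lesssim p\quad\text{if }Y\ge\tfrac14 .\tag{7}$$
To check this, note that $3W$ is at least the sum of the two smallest of $X,Y,Z$, and that $|\mathcal D-(X-Z-1)|\le Y$.

- Let $Y\le\frac12$. If $X$ is the largest, then $Y+Z\le3W$ and $|X-1|\le|\mathcal D|+3W$. Otherwise $X\le3W$ and $\frac12+Z\le3W+|\mathcal D|$. Either case gives $d^2\lesssim p$.
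- Let $Y\ge\frac14$. If $Y$ is the largest, then $X+Z\le3W$. Otherwise $\frac14\le Y+\min(X,Z)\le3W$ and $|X-Z|\le|\mathcal D|+1+Y$. Either case gives $X+Z\lesssim p$.

### 4.3 Size and mass

Let $\tau$ be a smooth increasing function of $Y$, equal to 0 for $Y\le\frac14$ and to 1 for $Y\ge\frac12$. Define
$$\Omega=\{Y\ge\tfrac12\},\qquad S=\int|\nabla\tau|,\qquad u=\big(\min(f_2,f_3)-\tfrac12\big)_+ .$$
These describe the interior of the wall, its area, and the condensate. By (7), $|\nabla\tau|\lesssim|D\phi|\sqrt p$. With the Sobolev inequality this gives
$$S\lesssim\Big(T\int p\Big)^{1/2},\qquad|\Omega|\lesssim S^{3/2}.\tag{8}$$
The function $u$ vanishes outside $\Omega$. Using (7) and $|f_2^2-f_3^2|\le|\mathcal D|+1+X+Z$, we get
$$d^2\lesssim p+1_\Omega+u^2.\tag{9}$$

We also have
$$\int u^2\lesssim ST/K.\tag{10}$$
Without symmetry, this follows from $\int u^2\le|\Omega|^{2/3}\|u\|_6^2$. In the axial class, the $\theta$ derivatives of $\phi_2$ and $\phi_3$ give, for any $A_\theta$,
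$$K^2\int u^2/r^2\le2T.\tag{11}$$
The vertical line at radius $r$ meets $\Omega$ in a set of length at most $\int\tau\,dz\le S/2\pi r$. The one-dimensional Poincaré inequality then gives $\int r^2u^2\lesssim S^2T$. Cauchy–Schwarz and (11) yield (10).

**Lemma 2.** *For large $P$, $\;m(P)\asymp\varepsilon^{1/4}\sqrt{KP}$. If $F_P\le2m(P)$, then $I=P+O(P^{3/4})$ and $T\gtrsim F_P$.*

*Proof.* Take a tube of radius $\rho=(P/K\sqrt\varepsilon)^{1/4}$ around a circle of radius $K\rho$. Without symmetry, take a ball of radius $\rho$. Set $A=0$ and choose the moduli as follows.

- Inside, $f=(0,\sqrt{1+v^2},v,0)$, with $v$ falling linearly from $v_0$ at the center to zero.
- In a surrounding shell of thickness $\varepsilon^{-1/2}$, $f=(\sin\vartheta,\cos\vartheta,0,0)$, with $\vartheta$ rising linearly from 0 to $\pi/2$.
- Outside, $f=\phi_I$.

Then $U=0$. By continuity we can choose $v_0$ so that $I=P$. Since $I\ge\int V_\gamma\gtrsim v_0^2K\rho^3$, Lemma 1 gives
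$$F_P=G\lesssim P/\rho^2+\sqrt\varepsilon K\rho^2\lesssim\varepsilon^{1/4}\sqrt{KP}.$$

Now let $F_P\le2m(P)$. The estimate for $I$ follows from (5). In (9), the first two terms integrate to $O(P^{3/4})$. So $P\lesssim ST/K$, and by (8)
$$\sqrt\varepsilon\,KP\lesssim T^{3/2}F_P^{1/2}.$$
Since $T\lesssim F_P$, this gives the lower bound on $m(P)$. Combined with the upper bound, it gives $T\gtrsim F_P$. ∎

### 4.4 Fission and leakage of charge

Dilate a configuration with $F_P\le2m(P)$ by a factor $\lambda\ge1$. Then $J_w$ becomes $\lambda^3(J_w-\delta_w)$, where $\delta_w$ is a quadratic form with $0\le\delta_w\le(1-\lambda^{-2})\Lambda_w$. Evaluate (5) at $\omega=P/(I-\delta_\gamma)$, which tends to 1 as $P\to\infty$. Using (6), we find
$$\lambda^{-3}F_{\lambda^3P}(\text{dilated})\le F_P-(1-\lambda^{-2})T+\delta_{\omega\gamma}-\delta_\mu\le F_P-(1-\lambda^{-2})(T-C\varepsilon F_P).$$
We now fix $\varepsilon$ small. By Lemma 2, for all $P$ above some $P_0$,
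$$m(\lambda^3P)\le\lambda^3\big[1-c(1-\lambda^{-2})\big]\,m(P),\tag{12}$$
where $c>0$ depends only on $e$.

From here on, constants may depend on $\varepsilon$ and, unless stated otherwise, on $K,N,n$. Equations (8)–(10) give, for every configuration and every $P\ge0$,
$$\int d^2\lesssim G+G^2,\qquad P\lesssim F_P+F_P^2.\tag{13}$$
The second inequality holds because either $I\ge P/2$ or $F_P\ge P/2$.

Put $L=P^{1/4}$, and call a configuration *low* if
$$F_P<m(P)+L^{1/4}.$$
From now on $P$ is large.

**Lemma 3.** *Suppose that $P'+P''=P$, that $P''\le P/2$, and that*
$$F_{P'}(\phi')+F_{P''}(\phi'')\le m(P)+\Delta .$$
*Then $F'':=F_{P''}(\phi'')\lesssim\Delta$. If $\Delta\lesssim L^{1/4}$, then also $F_P(\phi')\le F_{P'}(\phi')+\frac12F''$.*

*Proof.* We have $m(sP)\ge s\,m(P)$ for $0\le s\le1$, and $m(sP)\ge(1+c')s\,m(P)$ for $s\le\frac12$, with $c'>0$. For $sP\ge P_0$ this is (12). For $sP\le P_0$ it follows from (13), because $m(P)/P\to0$. Taking $s=P''/P$ gives
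$$F''\le s\,m(P)+\Delta\le F''/(1+c')+\Delta ,$$
which is the first claim.

If $\Delta\lesssim L^{1/4}$, then $P''\lesssim L^{1/4}F''$ by (13), and $|I(\phi')-P'|\lesssim L^3$ by (5). Hence
$$F_P(\phi')-F_{P'}(\phi')=P''\,\frac{P+P'-2I(\phi')}{I(\phi')}\lesssim\frac{P''}{L}\lesssim L^{-3/4}F''.\qquad∎$$

To apply Lemma 3 we must cut a configuration in two. Define the density
$$\mathcal H=|D\phi|^2+B^2+p+\sum_{w=\mu,\gamma}\big(|\nabla b_w|^2+\varrho(b_w-\bar w)^2\big).$$
By Lemma 1 and (6), $\int\mathcal H\lesssim G$. Let $\Sigma$ be a sphere or cylinder centered on the axis, of radius at least 3, on which $\phi_1\ge0$ in some gauge. In that gauge put
$$\eta=\int_\Sigma\big(\mathcal H+d^2+d^4+|A_{\rm tan}|^2(1+d^2)+b_\mu^2+b_\gamma^2\big).$$

**Lemma 4.** *For each side $O$ of $\Sigma$ there is a configuration $\phi_O$ that equals $\phi$ on $O$ and is the vacuum beyond distance 1 from $O$. It obeys*
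$$E_0(\phi_O)\le E_0(\phi;O)+C\eta,\qquad J_w(\phi_O)\ge J_w(\phi;O)-C\eta\quad(w=\mu,\gamma),\qquad\int_O\mathcal H\lesssim G(\phi_O)+\eta .$$
*Here $(\phi;O)$ means that the integrands belonging to $\phi$ are integrated over $O$ only.*

*Proof.* In the layer outside $O$, use $\phi_I+s(\phi-\phi_I)$, $sA_{\rm tan}$ and $sb_\mu$. The fields here are the values on $\Sigma$, and $s$ falls linearly from 1 to 0. The tangential covariant derivative is $sD\phi+is(1-s)A(\phi-\phi_I)$. So the layer costs at most $C\eta$, which proves the first inequality.

Let $b'$ be the minimizer in (4) for $\phi_O$. By convexity and the equation for $b_w$, its energy on $O$ is at least
$$J_w(\phi;O)+e^{-2}\int_\Sigma(b'-b_w)\,\partial_nb_w .$$
Its energy outside $O$ is $\gtrsim\int_\Sigma b'^2$, since exact vacuum begins at distance 1. Adding the two and using Young's inequality gives the second claim. Subtracting $\int_OV_w$ from it, and using (6) and Lemma 1 for $\phi_O$, gives the third. ∎

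Divide $P$ between the two pieces in proportion to their values of $I$. If $\phi$ is low and $\eta=o(P)$, then (5) and Lemma 4 give
$$F_{P'}(\phi')+F_{P''}(\phi'')\le F_P(\phi)+C\eta.\tag{14}$$

## 5 The bubble

### 5.1 Compactness

A low configuration has $|\Omega|\lesssim L^3$, $\int u^2\asymp L^4$ and $\int|\nabla u|^2\lesssim L^2$. Divide space into cubes $\mathcal C$ of side $L$, and sum the inequality
$$\int_{\mathcal C}u^2\lesssim|\Omega\cap\mathcal C|^{2/3}\int_{\mathcal C}\big(|\nabla u|^2+L^{-2}u^2\big).$$
It follows that
$$|\Omega\cap\mathcal C|\gtrsim L^3\quad\text{for some cube }\mathcal C.\tag{15}$$
In the axial class this cube lies within $O(L)$ of the axis, since otherwise its rotations would make $|\Omega|$ too large.

**Lemma 5.** *After translations, any sequence $\phi^k$ of low configurations has a subsequence converging weakly to a configuration $\phi$ with $F_P(\phi)\le\liminf F_P(\phi^k)$. Moreover,*
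$$\limsup_{\rho\to\infty}\,\limsup_k\int_{|x|>\rho}\big(|D\phi^k|^2+|B^k|^2+(d^k)^2\big)\lesssim L^{1/2}.\tag{16}$$

*Proof.* Translate the cube (15) to within $O(L)$ of the origin, using only $z$ translations in the axial class. In Coulomb gauge a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit has $\int d^2\gtrsim L^3$.

For the dephased fields, the integrand of $\eta$ is bounded in $L^1(\mathbb R^3)$ uniformly in $k$. In checking this, note that $A_\theta\in L^2$, because $f_1A_\theta\in L^2$, $A_\theta\in L^6$ and $d\in L^3$. So we can choose radii $\rho_k\to\infty$ slowly, with three properties:

- $\eta\to0$ on the spheres $|x|=\rho_k$;
- $\|f^k-f\|_{L^2(|x|<\rho_k)}\to0$;
- the integral in (16), restricted to $\rho<|x|<\rho_k$, vanishes in the double limit.

Cut the dephased fields along these spheres, and call the outer pieces $\psi^k$. Lemma 4 and weak lower semicontinuity give
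$$E_0(\phi)+E_0(\psi^k)\le E_0(\phi^k)+o(1).$$
Using $b_\gamma(\phi)$ as a trial function for the inner pieces gives
$$I(\phi)+I(\psi^k)\ge I(\phi^k)-o(1).$$
Thus (14) holds for the pair $\phi,\psi^k$, with right side $F_P(\phi^k)+o(1)$.

By Lemma 3 and (13), the piece with the smaller charge has $\int d^2\lesssim L^{1/2}$. That piece must be $\psi^k$. The second part of Lemma 3 now gives the claimed inequality for $F_P(\phi)$.

Finally, $\psi^k$ has $G\lesssim L^{1/4}$, and dephasing a low configuration removes at most $L^{1/4}$ of energy. This proves (16). ∎

### 5.2 Regularity and localization

Lemma 5 gives a minimizer of $F_P$ among all configurations. The following remarks apply to it, and also to the critical points found in Sect. 6.

Work in a local Coulomb gauge, where $\|A\|_{H^1}\lesssim\|B\|_2$. Since $\sigma$ and $b$ are bounded,
$$\Delta\phi=2iA\cdot\nabla\phi+|A|^2\phi+O(|\phi|+|\phi|^3).$$
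The right side lies in $L^{3/2}$. Hence $\nabla\phi\in L^3$, the right side lies in $L^2$, and $\phi\in H^2\subset C^{1/2}$. On concentric balls of radii 1 and 2 this gives
$$\|f\|_{C^{1/2}(B_1)}\le C\Big(1+\int_{B_2}\big(|D\phi|^2+B^2+d^2\big)\Big)^{C}.\tag{17}$$
Further iteration shows that the solution is smooth and tends to vacuum I.

Near infinity take $\phi_1>0$, and use its equation to eliminate $\nabla\cdot A$. The deviation $\Psi$ from the vacuum then obeys
$$|(-\Delta+\mathsf M)\Psi|\le o(1)\,(|\Psi|+|\nabla\Psi|).$$
The constant diagonal matrix $\mathsf M$ has entries
$$1-\omega^2(1-\varepsilon)^2,\qquad1-\omega^2(1-2\varepsilon)^2,\qquad2e^2-\omega^2\varepsilon^2,\qquad2e^2 .$$
These are positive, because $\varepsilon$ is small and $\omega=1+O(1/L)$. So $\Delta|\Psi|^2\gtrsim|\Psi|^2$ far out, and the decay is exponential. Together with Lemma 2, this proves Theorem 2. ∎

## 6 Twisted and R charged torus

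In this section all configurations are axial.

### 6.1 The hole

Let $\Gamma(r)=\int\mathcal H\,dz$, and call the vertical line at radius $r$ *good* if $\Gamma(r)$ is below a small constant. On a good line $\int|\partial_z\tau|\,dz<1$, so $Y<\frac12$ throughout. Then (7) gives $\sup d^2\lesssim\Gamma$, and we may assume $d\le\frac14$. In the gauge $\phi_1>0$ we have $|A_{\rm tan}|\lesssim|D\phi_1|$. Lemma 4 therefore applies to the corresponding cylinder, with $\eta\lesssim r\,\Gamma(r)$.

**Lemma 6.** *For $K\ge K_0$ there is a radius $a\asymp L$ such that every low configuration obeys*
$$\int_{r<2a}\mathcal H\lesssim L^{1/4},\qquad\int_{r<2a}d^2\lesssim L^{1/2}.\tag{18}$$

*Proof.* In this paragraph the constants do not depend on $K$. We have $\int\mathcal H\lesssim\sqrt{KP}$. Put $a=C_1(KP)^{1/4}$. For $C_1$ large, the interval $(4a,8a)$ contains a good line, with $\eta\lesssim a$. Cut there. By (9) and (11), the inner piece has
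$$I\lesssim a^2T/K^2+o(P)\lesssim C_1^2P/K+o(P).$$
Choose $K_0$ so that this is less than $P/4$. The inner piece then receives the smaller charge, and the same holds for any good cut at smaller radius with $\eta=o(P)$.

Equation (14) and Lemmas 3 and 4 now give $\int_{r<4a}\mathcal H\lesssim a$. So $(2a,4a)$ contains a good line with $\eta\lesssim1$. Cutting there, and using the same lemmas and (13), gives (18). ∎

Consequently, every subinterval of $(a,2a)$ of length $a/4$ contains a good line with
$$\eta\lesssim L^{-3/4}.\tag{19}$$

### 6.2 Twisting

The winding $n$ is not a topological invariant of the gauge theory, since $\phi$ may vanish. We show that it is nevertheless well defined for low configurations.

On the $(r,z)$ half-plane define the one-form
$$\Theta=A+k(X)\,\mathrm{Im}(\bar\phi_1D\phi_1),$$
where $k$ is smooth and $k(X)=1/X$ for $X\ge\frac14$. Where $f_1\ge\frac12$, this form is $\mathrm d\arg\phi_1$. In general
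$$\mathrm d\Theta=(1-Xk)\,\mathrm dA+2(Xk)'\,\mathrm{Im}\big(\overline{D_r\phi_1}D_z\phi_1\big)\,\mathrm dr\wedge \mathrm dz,\qquad|\mathrm d\Theta|\lesssim|D\phi|^2+B^2+d^2.\tag{20}$$
Let $\chi(r)$ rise smoothly from 0 at $r=a/2$ to 1 at $r=a$, and put
$$\nu=\frac1{2\pi}\int\chi\,\mathrm d\Theta .$$

Take a good line $r_0\in(a,2a)$. Since $d\in H^1$, the region $r>r_0$ is exhausted by rectangles on whose boundaries $f_1>\frac12$. By Stokes' theorem, $\frac1{2\pi}\int_{r>r_0}\mathrm d\Theta$ is the winding number of $\phi_1$ around these rectangles. By (18) and (20), $\nu$ differs from this integer by $O(L^{-1/2})$.

The low configurations thus fall into sectors
$$\mathcal A_n=\{\text{low configurations with }|\nu-n|<\tfrac12\}.$$
These sectors are open under continuous deformations.

**Lemma 7.** *The sector $\mathcal A_n$ contains a configuration with $F_P\le m(P)+C\log L$.*

*Proof.* Start from a dephased configuration with $F_P\le m(P)+1$. By (15) and (18), the meridian section of $\Omega$ contains a set $\Omega_*$ of area $\asymp L^2$ on which $2a+3<r\lesssim L$. Write $y=(r,z)$. For $y_0\in\Omega_*$ consider
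$$\mathcal K(y_0)=\int\frac{\mathcal H}{1+|y-y_0|^2}\,d^3x+\int_{|y-y_0|<2}(1-\tau)\,d^3x .$$
Integrate over $y_0\in\Omega_*$. The first term gives $O(L^2\log L)$. The second gives $O(S)=O(L^2)$, because $1-\tau(y)=|\tau(y_0)-\tau(y)|$. So some $y_0$ has $\mathcal K(y_0)\lesssim\log L$.

Let $\zeta$ vanish for $|y-y_0|\le1$ and equal 1 for $|y-y_0|\ge2$. Multiply $\phi_1$ and $\phi_4$ by $\zeta$. By (7), $X+Z\lesssim p+1-\tau$. Hence $T$ and $J_w$ change by $O(\mathcal K)$. The integral of $U$ increases by at most $C\mathcal K+C\int(X+Z)^2$, the last integral being taken over $|y-y_0|<2$. By the two-dimensional Sobolev inequality that integral is $O(\mathcal K^2/L)$.

Now let $\beta$ be the polar angle about $y_0$, put $\alpha=\zeta(1-\tau)$, and make the replacement
$$\phi_1\to e^{in\beta}\phi_1,\qquad\phi_4\to e^{-in\beta}\phi_4,\qquad A\to A+n\alpha\,\mathrm d\beta .$$
This leaves $U$ and $J_w$ unchanged. The remaining cost is
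$$n^2\int|\nabla\beta|^2\Big[\zeta^2X(1-\alpha)^2+Y\alpha^2+\zeta^2Z(1+\alpha)^2+\frac{|\nabla\alpha|^2}{2e^2}\Big]\,d^3x .$$
The bracket vanishes for $|y-y_0|<1$. By (7), it is $\lesssim\mathcal H+1-\tau$ for $|y-y_0|<2$, and $\lesssim\mathcal H$ elsewhere. So this cost is also $O(\mathcal K)$. The resulting configuration is low, and $\phi_1$ has winding number $n$. ∎

### 6.3 Minimization

Apply Lemma 5 to a minimizing sequence in $\mathcal A_n$. By Lemma 7 the limit $\phi$ is low.

The forms $\Theta^k$ converge weakly in $L^2_{\rm loc}$, so integrals of $\mathrm d\Theta^k$ against compactly supported test functions converge. By (16) and (20), the part of $\nu$ that can escape to infinity is $O(L^{1/2}/a)=O(L^{-1/2})$. Hence $\phi\in\mathcal A_n$, and $\phi$ minimizes $F_P$ there.

Since $\mathcal A_n$ is open, $\phi$ is critical under axial variations. Averaging an arbitrary variation over the symmetry (2) does not change the first variation of $F_P$, so $\phi$ solves all the field equations. By Sect. 5.2 it is an exponentially localized soliton.

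Its energy obeys
$$m(P)\le F_P\le m(P)+C\log L,$$
which proves (c). A continuous path can leave $\mathcal A_n$ only by reaching $F_P\ge m(P)+L^{1/4}$, which proves (d).

### 6.4 The Hopf invariant

**Near the axis.** Cut $\phi$ along a line satisfying (19). By (14) and Lemma 3, the outer piece $\phi'$ and the inner piece obey
$$F_P(\phi')+\tfrac12F''\le F_P(\phi)+C\eta .$$
The outer piece is low and has winding number $n$. Minimality therefore gives $F''\lesssim L^{-3/4}$. Place the cut in $(7a/4,2a)$ and use Lemma 1, (13) and (17). As $P\to\infty$,
$$\sup_{r\le3a/2}d\to0.\tag{21}$$

**Away from the axis.** Place the cut in $(a,5a/4)$ instead, and dephase the outer piece. Truncate $rA_\theta$ to the interval $[\min\ell_j,\max\ell_j]$, which does not raise the energy. The result is low, has $\phi=\phi_I$ for $r<a-1$, and has the same moduli as our soliton for $r>5a/4$.

Perform three operations on it in succession.

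1. Where $s_1=(f_3-f_2)_+>0$, replace $f_2$ and $f_3$ by their mean.
2. Where $s_2=(f_4-f_1)_+>0$, replace $f_1$ and $f_4$ by their mean.
3. With the new moduli put $s_3=(\frac12-f_1-f_2)_+$, and add $s_3/2$ to both $f_1$ and $f_2$.

Operation $i$ lowers $\int|\nabla f|^2$ by $\frac12\int|\nabla s_i|^2$. Let $\delta_i$ be the sum over $j$ of the absolute changes of $f_j^2$ in that operation. Then $\delta_i\ge s_i^2/2$.

We claim that $U$ drops by at least $\frac12e^2\delta_i$. Use the second form of (1), in which now $|\phi_1\phi_4-\phi_2\phi_3|=f_1f_4+f_2f_3$. This quantity never decreases.

- In operations 1 and 2, $\varrho$ decreases and $|q|^2-|h|^2$ increases by $\delta_i$.
- In operation 3, $|h|\le|q|$, so $\varrho\le\frac12$ wherever anything changes. Thus $\varrho^2$ increases by at most $\delta_3$, while $2|q|^2$ increases by $2\delta_3$.

This proves the claim. In particular $\int\delta_i\lesssim L^2$, so $P/I$ remains $1+O(1/L)$.

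The other terms of $F_P$ change by less. The $\theta$ derivatives contribute $O(L^{-2})\int\delta_i$. The functional derivative of $J_\mu+P^2/I$ with respect to $f_j^2$ is
$$(\mu_j-b_\mu)^2-(w_j-b_w)^2,\qquad w=(P/I)\gamma .$$
Since $|b_\mu-b_w|\le\max_j|\mu_j-w_j|$, this is $O(\varepsilon+1/L)$ with an absolute constant. For $\varepsilon$ small compared with $e^2$, each operation therefore lowers $F_P$ by $\gtrsim\|s_i\|_{H^1}^2$. As $F_P$ cannot fall below $m(P)$,
$$\|s_i\|^2_{H^1(\mathbb R^3)}\lesssim L^{1/4}.$$

Now take a unit disc in the meridian plane, centered at $r\ge3a/2$. The volume element contains a factor $r\gtrsim L$, so $\|s_i\|^2_{H^1(\text{disc})}\lesssim L^{-3/4}$. By (17), the $C^{1/2}$ norm of $s_i$ on this disc is bounded by a power of $L$.

We finish with the logarithmic argument of Brezis and Gallouët [16]. For a sufficiently large constant $C$, the value of $s_i$ at the center is within $1/L$ of its average on the circle of radius $L^{-C}$. That average is at most a constant times $\sqrt{\log L}\,\|s_i\|_{H^1(\text{disc})}$. Hence $s_i\to0$ uniformly. Together with (21), this gives
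$$|q^1|+|q^2|\ge\tfrac12-o(1)\quad\text{everywhere}.$$

**Topology.** The map $[q^1:q^2]$ is therefore smooth, and it tends to $[1:0]$ at infinity. By (21), it can be deformed to that constant near the axis. Its degree on the meridian half-plane is the signed number of zeros of $\phi_1$, which is $n$. Under rotation about the axis it turns $N$ times. Such a map has Hopf invariant $nN$ [17]. This proves (a).

By (7), $\int_\Omega f_1^2\lesssim L^2$, while $\int_\Omega f_2^2\ge\int u^2\gtrsim L^4$. So the region $|q^2|>y|q^1|$ is nonempty. It is bounded, and by (21) it avoids the cylinder $r\le3a/2$. For regular $y$ its boundary is a compact surface of revolution that misses the axis, hence a finite union of tori. The region contains every zero of $q^1$ and no zero of $q^2$, which gives the stated windings. This proves (b) and completes the proof of Theorem 3. ∎

## 7 Conclusions and open questions

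Exact Q tori exist in classical N=2 SQED for every coupling and every pair $(n,N)$, with no addition to the action. They must rotate in the R symmetry. In physical units their mass is
$$M=\Delta m\,\mathcal Q+\text{a positive term of order }\sqrt{\xi K\mathcal Q},$$
and at fixed $K$ their size grows as $\mathcal Q^{1/4}$. Their frequencies lie strictly below all emission thresholds of the exterior vacuum, so they do not radiate.

Several questions remain.

- **Stability without symmetry.** We proved that the tori are local minima only among axial fields. The bubble of Theorem 2 is a minimum without any symmetry assumption.
- **Connectedness.** We have not excluded that the wall consists of more than one coaxial torus.
- **Higher genus.** Theorem 1 rules out stationary walls of every genus with $\omega_R=0$. Whether R charge supports genus two or more is open.
- **Long-lived states.** Theorem 1 does not cover pulsating fields, or rigidly rotating fields without axial symmetry. The configuration of [1] may still describe a slowly radiating state.
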